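\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\intd}{\int_0^{2\pi}}

\begin{document}

\title[Compact convex ancient curve shortening flows]
{A short proof of the classification of compact convex ancient
curve shortening flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Daskalopoulos, Hamilton and Sesum proved that a closed convex ancient solution
to the curve shortening flow is a family of contracting circles or of Angenent
ovals. We give a short and self-contained proof. The new point is that their
Lyapunov functional is nonnegative on every closed curve which is convex with
positive curvature, as a consequence of Wirtinger's inequality and the triangle
inequality. The proof needs no rescaling, no compactness argument, and no
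description of the solution near the extinction time or near $t=-\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X:S^1\times(-\infty,T)\to\mathbb{R}^2$ be a smooth family of embeddings
moving by the curve shortening flow
\begin{equation}\label{eq-csf}
X_t=\kappa\,\nu,
\end{equation}
where $\kappa$ is the curvature of $\Gamma_t=X(S^1,t)$ and $\nu$ is the inward
unit normal. A solution defined on such a time interval is called
\emph{ancient}. By the theorems of Gage and Hamilton \cite{GH} and Grayson
\cite{Gr}, every closed embedded curve eventually contracts to a round point.
Neither theorem is used below.

We assume throughout that the curves $\Gamma_t$ are convex. In terms of the
arclength $s$, the curvature and the tangent angle $\theta$ satisfy
$\kappa_t=\kappa_{ss}+\kappa^3$ and $\theta_t=\kappa_s$ (see \cite{GH}). The
strong maximum principle gives $\kappa>0$, so we may use $(\theta,t)$ as
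coordinates. From now on all time derivatives are taken at fixed $\theta$.
Since $\partial_s=\kappa\,\partial_\theta$, the equation for $\kappa$ becomes
\begin{equation}\label{eq-kappa}
\kappa_t=\kappa^2(\kappa_{\theta\theta}+\kappa),
\end{equation}
and the \emph{pressure} $p=\kappa^2$ solves
\begin{equation}\label{eq-p}
p_t=p\,p_{\theta\theta}-\tfrac12\,p_\theta^2+2p^2 .
\end{equation}
Writing $\tau=(\cos\theta,\sin\theta)$, in these coordinates we have
$X_\theta=\tau/\kappa$ and $X_t=\kappa\nu-\kappa_\theta\tau$. Thus $p$
determines the solution up to a fixed translation of the plane. Moreover, since
the curves close up,
\begin{equation}\label{eq-closed}
\intd\frac{\sin(\theta-c)}{\kappa}\,d\theta=0
\qquad\text{for every } c\in\mathbb{R}.
\end{equation}

Two examples are the \emph{contracting circles}, of radius $\sqrt{-2t}$, and
the \emph{Angenent ovals} $\{\cos x=e^t\cosh y,\ |x|<\pi/2\}$ of \cite{An}.
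Their pressures are $1/(-2t)$ and $(1-e^{2t})^{-1}-\sin^2\theta$ respectively.
Our purpose is to give a simple proof that, up to rigid motions, time
translations and parabolic dilations, there are no others.

\begin{thm}[Daskalopoulos, Hamilton, Sesum \cite{DHS}]\label{thm-main}
Let $\Gamma_t$, $t\in(-\infty,T)$, be closed embedded convex curves evolving by
\eqref{eq-csf}. Then there is a finite $t_*\ge T$ such that
\begin{itemize}
\item either $p(\theta,t)=\dfrac{1}{2(t_*-t)}$, and the $\Gamma_t$ are
contracting circles,
\item or $p(\theta,t)=\lambda\Big(\dfrac{1}{1-e^{2\lambda(t-t_*)}}
-\sin^2(\theta+\gamma)\Big)$ for some constants $\lambda>0$ and $\gamma$, and
the $\Gamma_t$ are Angenent ovals.
\end{itemize}
\end{thm}

In both cases $t_*$ is the extinction time. Normalizing it to be $0$ gives the
formulas of \cite[Theorem 1.1]{DHS}.

The original proof is built on the functional
\begin{equation}\label{eq-I}
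I(p)=\intd\big(p_{\theta\theta}^2-4p_\theta^2\big)\,d\theta ,
\end{equation}
which is nonincreasing along the flow and is shown to tend to zero at both ends
of the time interval. In the arXiv version of \cite{DHS}, to which our
references point, the limit as $t\to-\infty$ is found by classifying the
backward limits of $p$. The limit at the extinction time is found from the
exponential convergence theorem of \cite{GH}, sharpened by a spectral analysis
of the rescaled equation.

A different proof was given by Bourni, Langford and Tinaglia \cite{BLT},
building on work of Wang \cite{W}. They use the Gage--Hamilton theorem,
Huisken's monotonicity formula, the classification of shrinkers and the
concavity of the arrival time to confine a noncircular solution to a strip.
They then identify it by means of grim reaper asymptotics and Alexandrov
reflection. Their method also covers noncompact convex solutions, and Choi, Seo,
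Su and Zhao \cite{CSSZ} have since classified the embedded ancient solutions of
finite entropy. We do not address these extensions.

We return to the functional \eqref{eq-I} and replace the analysis at the
extinction time by the following inequality, in which the flow plays no role.

\begin{prop}\label{prop-static}
Let $\kappa(\theta)>0$ be the curvature of a smooth closed convex plane curve,
and let $p=\kappa^2$. Then $I(p)\ge0$.
\end{prop}

Equality holds on circles and on Angenent ovals. The closing condition
\eqref{eq-closed} is essential, since $I(2+\cos\theta)=-3\pi$.

Proposition \ref{prop-static}, which we have not found in the literature, is
the contribution of this note. Its proof starts from a form of Blaschke's
theorem that an oval has three pairs of points with parallel tangents and equal
curvatures (\cite{B}, see also \cite{Gu}). The functional $I$, its monotonicity,
the bound \eqref{eq-bound} and the final reduction to an ordinary differential
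equation all come from \cite{DHS}. To our recollection, the journal version of
\cite{DHS} also obtains the upper bound $I\le 0$ from the Harnack inequality
without classifying backward limits, so we claim no novelty for that bound. All
of these facts are proved below. The only tools taken for granted are the
maximum principle and Wirtinger's inequality.

In Section \ref{sec-lyapunov} we show that $I\le0$ on an ancient solution. In
Section \ref{sec-static} we prove Proposition \ref{prop-static}. In Section
\ref{sec-classify} we combine the two inequalities to obtain Theorem
\ref{thm-main}.

\section{The Lyapunov functional on an ancient solution}
\label{sec-lyapunov}

Let $\Gamma_t$ be as in Theorem \ref{thm-main}, and write $I(t)=I(p(\cdot,t))$
and $\alpha=p_\theta$. Differentiating \eqref{eq-p} in $\theta$ gives
\begin{equation}\label{eq-alpha}
\alpha_t=p\,(\alpha_{\theta\theta}+4\alpha).
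\end{equation}
Since $I=\intd(\alpha_\theta^2-4\alpha^2)\,d\theta$, integration by parts and
\eqref{eq-alpha} yield
\begin{align}
I(t)&=-\intd\alpha\,(\alpha_{\theta\theta}+4\alpha)\,d\theta
     =-\intd\frac{\alpha\,\alpha_t}{p}\,d\theta, \label{eq-I0}\\
I'(t)&=-2\intd\alpha_t\,(\alpha_{\theta\theta}+4\alpha)\,d\theta
     =-2\intd\frac{\alpha_t^2}{p}\,d\theta. \label{eq-I1}
\end{align}

The first assertion of the next lemma is Hamilton's Harnack inequality
\cite{Ha} for ancient solutions. We recall its proof in the angle parameter
(compare \cite{A}).

\begin{lem}\label{lem-harnack}
We have $\kappa_t\ge0$. Moreover, for every $t_0<T$ there is a constant $C>0$
such that
\begin{equation}\label{eq-bound}
\intd\frac{\alpha^2}{p}\,d\theta\le C\qquad\text{for all } t\le t_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $h=\kappa_t/\kappa=\kappa(\kappa_{\theta\theta}+\kappa)$. Then
$$h_t=\kappa h\,(\kappa_{\theta\theta}+\kappa)
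+\kappa\big((\kappa h)_{\theta\theta}+\kappa h\big)
=\kappa^2h_{\theta\theta}+2\kappa\kappa_\theta h_\theta+2h^2 .$$
For $t_1<T$, the function $y(t)=-1/(2(t-t_1))$ solves $y'=2y^2$ and tends to
$-\infty$ as $t\downarrow t_1$. By the maximum principle, $h\ge y$ for
$t_1<t<T$. Letting $t_1\to-\infty$ gives $h\ge0$, that is, $\kappa_t\ge0$.
Consequently, for $t\le t_0$,
\[
\intd\frac{\alpha^2}{p}\,d\theta=4\intd\kappa_\theta^2\,d\theta
=4\intd(\kappa^2-h)\,d\theta\le4\intd\kappa^2(\theta,t_0)\,d\theta .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-upper}
We have $I(t)\le0$ for all $t<T$.
\end{lem}

\begin{proof}
Suppose that $I(t_0)>0$. By \eqref{eq-I1}, $I>0$ on $(-\infty,t_0]$. On this
interval, \eqref{eq-I0}--\eqref{eq-bound} and the Cauchy--Schwarz inequality
give
$$I^2\le\intd\frac{\alpha^2}{p}\,d\theta\,\intd\frac{\alpha_t^2}{p}\,d\theta
\le-\frac C2\,I' .$$
Hence $(1/I)'\ge2/C$ on $(-\infty,t_0]$. This forces $1/I(t)\to-\infty$ as
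$t\to-\infty$, which contradicts $I>0$.
\end{proof}

\section{The Lyapunov functional on a closed convex curve}
\label{sec-static}

In this section $\kappa$ is a smooth positive $2\pi$-periodic function
satisfying \eqref{eq-closed}, $p=\kappa^2$, and primes denote derivatives in
$\theta$. We will deduce Proposition \ref{prop-static} from the following
classical fact, which is immediate on expanding in the functions
$e^{2in\theta}$.

\medskip
\noindent\textbf{Wirtinger's inequality.} If $g:[a,a+\pi]\to\mathbb{C}$ is
continuous and piecewise $C^1$, with $g(a)=g(a+\pi)$ and
$\int_a^{a+\pi}g\,d\theta=0$, then
\begin{equation}\label{eq-wirtinger}
\int_a^{a+\pi}|g'|^2\,d\theta\ge4\int_a^{a+\pi}|g|^2\,d\theta .
\end{equation}

Write $p=q+f$, where
$$q(\theta)=\frac{p(\theta)+p(\theta+\pi)}2,\qquad
f(\theta)=\frac{p(\theta)-p(\theta+\pi)}2 .$$
Then $q(\theta+\pi)=q(\theta)$ and $f(\theta+\pi)=-f(\theta)$. Wirtinger's
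inequality applies directly to $q'$. To treat $f'$ we need Blaschke's theorem,
in the following form.

\begin{lem}\label{lem-blaschke}
If $f\not\equiv0$, then $f$ has critical points
$\theta_0<\theta_1<\theta_2<\theta_3=\theta_0+\pi$ such that
$(-1)^jf(\theta_j)>0$ for $j=0,1,2,3$.
\end{lem}

\begin{proof}
Let $\theta_0$ be a point where $f$ attains its maximum, which is positive.
Then $f$ attains its negative minimum at $\theta_3=\theta_0+\pi$. Set
$$c=\sup\{\theta\in[\theta_0,\theta_3]: f(\theta)>0\},$$
so that $\theta_0<c<\theta_3$, $f(c)=0$, and $f\le0$ on $[c,\theta_3]$. By
\eqref{eq-closed},
$$\int_{\theta_0}^{\theta_3}
\Big(\frac1{\kappa(\theta+\pi)}-\frac1{\kappa(\theta)}\Big)
\sin(c-\theta)\,d\theta=0 .$$
The first factor of the integrand has the same sign as $f(\theta)$. If $f$ were
nonnegative on $[\theta_0,c]$, the integrand would be nonnegative on
$[\theta_0,\theta_3]$ and positive near $\theta_0$, which is impossible.

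The minimum of $f$ on $[\theta_0,c]$ is therefore negative, and so it is
attained at an interior point $\theta_1$. By the definition of $c$, the maximum
of $f$ on $[\theta_1,c]$ is positive, and so it is attained at an interior
point $\theta_2$.
\end{proof}

The idea is now to rotate the three pieces of $f'$ in the complex plane so that
their integrals form a closed triangle.

\begin{proof}[Proof of Proposition \ref{prop-static}]
The products $q'f'$ and $q''f''$ change sign under $\theta\mapsto\theta+\pi$,
so their integrals over $[0,2\pi]$ vanish. Hence
$$I(p)=I(q)+I(f).$$
Applying \eqref{eq-wirtinger} to $q'$ gives $I(q)\ge0$. It remains to show that
$I(f)\ge0$, and we may assume $f\not\equiv0$.

Take $\theta_0,\dots,\theta_3$ from Lemma \ref{lem-blaschke} and put
$m_j=|f(\theta_j)|$, so that $m_3=m_0$. Since the signs of the $f(\theta_j)$
alternate, the increments $d_j=f(\theta_j)-f(\theta_{j-1})$ satisfy
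$$|d_1|=m_0+m_1,\qquad |d_2|=m_1+m_2,\qquad |d_3|=m_2+m_0 .$$
Each of these numbers is less than the sum of the other two, so they are the
side lengths of a triangle. In other words, there are complex numbers
$\omega_1,\omega_2,\omega_3$ of modulus one with
$$\omega_1d_1+\omega_2d_2+\omega_3d_3=0 .$$
Define $g:[\theta_0,\theta_0+\pi]\to\mathbb{C}$ by
$$g=\omega_j\,f'\qquad\text{on }[\theta_{j-1},\theta_j],\quad j=1,2,3 .$$
Because $f'(\theta_j)=0$ for every $j$, the function $g$ is continuous and
piecewise smooth, and it vanishes at both endpoints. Its integral is
$\sum_j\omega_jd_j=0$. Finally, $|g|=|f'|$, and $|g'|=|f''|$ away from the
points $\theta_j$. Since $(f')^2$ and $(f'')^2$ have period $\pi$,
\eqref{eq-wirtinger} gives
\[
I(f)=2\int_{\theta_0}^{\theta_0+\pi}\big(|g'|^2-4|g|^2\big)\,d\theta\ge0 .
\qedhere
\]
\end{proof}

\section{The classification}
\label{sec-classify}

\begin{proof}[Proof of Theorem \ref{thm-main}]
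By Lemma \ref{lem-upper} and Proposition \ref{prop-static}, $I(t)=0$ for all
$t<T$. Then \eqref{eq-I1} gives $\alpha_t\equiv0$, and \eqref{eq-alpha} gives
$\alpha_{\theta\theta}+4\alpha\equiv0$. Thus
$\alpha=-\lambda\sin2(\theta+\gamma)$, where $\lambda\ge0$ and $\gamma$ do not
depend on $t$. Integrating in $\theta$, we obtain
$$p(\theta,t)=a(t)-\lambda\sin^2(\theta+\gamma),$$
and $a(t)>\lambda$ because $p>0$. At $\theta=-\gamma$, equation \eqref{eq-p}
reads
$$a'=2a\,(a-\lambda).$$

If $\lambda=0$, then $(1/a)'=-2$, so $1/a=2(t_*-t)$ for some
$t_*\in\mathbb{R}$. This is the first alternative of the theorem.

If $\lambda>0$, the positive function $v=1-\lambda/a$ satisfies
$v'=2\lambda v$. Hence $v=e^{2\lambda(t-t_*)}$ for some $t_*\in\mathbb{R}$, that
is,
$$\frac{\lambda}{a(t)}=1-e^{2\lambda(t-t_*)} .$$
This is the second alternative. In both cases the positivity of $a$ on
$(-\infty,T)$ implies that $T\le t_*$.
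\end{proof}

\end{document}
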